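\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\def\R{{\mathbb R}}
\def\calJ{\mathcal{J}}
\def\sfA{\mathsf{A}}
\def\sfD{\mathsf{D}}
\def\sfS{\mathsf{S}}
\def\Aut{\mathrm{Aut}\,}

\begin{document}
\title[The BCR invariant of long ribbon $n$-knots]{The Bott--Cattaneo--Rossi invariant of long ribbon $n$-knots: a short proof of the finite type property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Watanabe proved that the degree $k$ Bott--Cattaneo--Rossi invariant is of type $k$ on long ribbon $n$-knots, and he determined its principal term. We give a short proof of his theorem in all its cases, including $n=2$, $k=3$. Following an idea of Goussarov, we write the unclasping of a crossing as a second difference of two modifications with disjoint supports. The finite type property then follows by counting vertices. The principal term becomes an integral of closed forms over a product of spheres, and on the wheel it is a product of linking numbers. No limits or estimates are needed.
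\end{abstract}
\maketitle

\section{Introduction}

Configuration space integrals give invariants of knots in every odd dimension, and of some knots in even dimensions. In higher dimensions the first such invariant is due to Bott \cite{Bot}. Cattaneo and Rossi \cite{CR,R} extended it to a sequence $\hat z_k$ of invariants of long $n$-knots, called the BCR invariants. The invariant $\hat z_k$ is a sum of integrals indexed by graphs with $2k$ vertices.

For ribbon knots there is also a combinatorial theory of finite type invariants, due to Habiro, Kanenobu and Shima \cite{HKS,HS}. The main theorem of Watanabe's paper \cite[Theorem~4.2]{W} connects the two theories. It says that $\hat z_k$ is of type $k$, and that its principal term is dual to the wheel or is zero, according to the parity of $n+k$. Watanabe first reduces to star-like ribbon presentations. He then degenerates the embedding at several scales and estimates the integrals over various regions of the configuration space. For $n=2$ he needs a further argument about framings. Related integrals are evaluated on families of ribbon embeddings by Sakai and Watanabe \cite{SW} and by Yoshioka \cite{Y}. Leturcq \cite{L2} proved a much stronger formula, which expresses the BCR invariants of all virtually rectifiable knots through their Alexander polynomials. It rests on a more flexible definition of the invariants \cite{L1} and on a long construction of propagators adapted to a Seifert hypersurface.

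In this paper we prove Watanabe's theorem (Theorem~\ref{thm:main}) directly from the definition of the integrals. A crossing can be undone in two ways, by retracting the disk or by sliding the band off it, and doing both has the same effect as doing either. An alternating sum over $m$ crossings is therefore an alternating sum over $2m$ modifications with disjoint supports in $\R^n$. A configuration contributes to this sum only if it has a point in each support, which is impossible for $m>k$. For $m=k$ there is exactly one point in each support, and the domains of integration glue together into a closed manifold. What remains is a computation in cohomology.

The ingredients have precedents. Replacing one crossing change by two independent modifications is Goussarov's idea for classical knots \cite{G}; see also Bar-Natan's account \cite{BN1}. Bar-Natan suggested carrying Goussarov's definition over to $2$-knots in \cite{BN2}. The fact that an integral sees only a bounded number of points of the knot underlies Voli\'c's work \cite{V}. Gluing an alternating sum of configuration spaces into a cycle goes back to Kuperberg and Thurston \cite{KT}. The closest precedent is in \cite{W} itself: the proof of Lemma~4.9 there doubles the two pieces of one crossing, as the last step after the estimates. Our contribution is to double all the crossings at the outset, and to observe that the reductions and estimates are then unnecessary.

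We quote two results, both of which are needed even to state the theorem. One is the isotopy invariance of $\hat z_k$ (Theorem~\ref{thm:CR}). The other is the Habiro--Shima description of the graded quotients (Proposition~\ref{prop:HS}), which gives the words ``dual of the wheel'' their meaning.

In \S2 we recall the BCR invariant. In \S3 we recall ribbon knots, state and prove the theorem, and deduce the relation with the Alexander polynomial. Statement numbers in \cite{W} refer to the arXiv version.

\section{Invariants of long $n$-knots}

Let $n,k\geq2$. A {\it long embedding} is a smooth embedding $\psi:\R^n\to\R^{n+2}$ equal to $x\mapsto(x,0,0)$ outside a compact set. Its image is a {\it long $n$-knot}. We write $u(x)=x/\|x\|$, and $\omega_p$ for the rotation invariant form of volume $1$ on $S^p$. The antipodal map multiplies $\omega_p$ by $(-1)^{p+1}$. Our conventions are those of \cite[\S2]{W}.

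\subsection{Jacobi diagrams}

A {\it Jacobi diagram} of degree $k$ is a connected directed graph with $2k$ vertices, each {\it internal} or {\it external}, and with two kinds of edges, {\it $\theta$-edges} and {\it $\eta$-edges}. It satisfies the following conditions.
\begin{itemize}
\item An internal vertex has two incoming $\theta$-edges, one outgoing $\theta$-edge, and no other edge.
\item An external vertex meets exactly one $\theta$-edge and at most one incoming $\eta$-edge. It has one outgoing $\eta$-edge if its $\theta$-edge is incoming, and none otherwise.
\end{itemize}
Thus exactly one edge leaves each vertex, and there are $2k$ edges. We call a diagram without internal vertices a {\it chord diagram}, and its $\theta$-edges {\it chords}.

Each diagram $\Gamma$ has a weight $w_k(\Gamma)\in\{0,\pm1\}$, defined in \cite[\S2.1]{W}. We need only one value. If $\Gamma_k$ is the directed $2k$-gon whose edges are alternately chords and $\eta$-edges, then
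\[ w_k(\Gamma_k)=1. \]

\subsection{Integral over configuration space}

Place each external vertex $v$ at a point $x_v\in\R^n$, mapped to $\R^{n+2}$ by $\psi$, and place each internal vertex at a point of $\R^{n+2}$. The direction of a $\theta$-edge in $\R^{n+2}$ pulls back $\omega_{n+1}$, and the direction of an $\eta$-edge in $\R^n$ pulls back $\omega_{n-1}$. The integral of the product of these forms over all configurations is denoted by $I(\Gamma)(\psi)$. It converges absolutely, since the forms extend to a compactification \cite{BT,R}.

The signs are fixed in \cite[\S2.3]{W}, and we need them only for chord diagrams. There every chord $a\to b$ is followed by an $\eta$-edge $b\to c$, and
\begin{equation}\label{eq:I}
 I(\Gamma)(\psi)=\int_{(\R^n)^{2k}}\ \bigwedge_{\text{chords }a\to b}
 u(\psi x_b-\psi x_a)^*\omega_{n+1}\wedge u(x_c-x_b)^*\omega_{n-1}.
\end{equation}
The domain is oriented by $\bigwedge_{a\to b}d^nx_b\wedge d^nx_a$. The factor belonging to a chord has degree $2n$ in both products, so the order of the chords does not matter.

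\subsection{The BCR invariant}

Summing over the isomorphism classes of diagrams of degree $k$, put
\[ z_k(\psi)=\frac12\sum_\Gamma\frac{w_k(\Gamma)\,I(\Gamma)(\psi)}{|\Aut\Gamma|}. \]

\begin{Thm}[Cattaneo--Rossi \cite{CR,R}; see {\cite[Theorem~2.3]{W}}]\label{thm:CR}
For odd $n\geq3$, the function $\hat z_k=z_k$ is an isotopy invariant. For $(n,k)=(2,3)$, there is a $2$-form $\rho$ on the space of linear injections $\R^2\to\R^4$ such that $\hat z_3=z_3+\int_{\R^2}(d\psi)^*\rho$ is an isotopy invariant.
\end{Thm}

From now on $(n,k)$ is one of these pairs. Every term of $\hat z_k$, including the correction term, visibly has the following property.
\begin{description}
\item[(Loc)] It is the integral of an integrable function on $(\R^n)^q\times(\R^{n+2})^s$, whose value at $(x_1,\dots,x_q;y)$ depends on $\psi$ only through the germs of $\psi$ at $x_1,\dots,x_q$. Moreover $q\leq2k$, with equality only for the terms of chord diagrams.
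\end{description}

\section{BCR invariant for long ribbon $n$-knots}

\subsection{Ribbon presentations and crossings}\label{ss:ribbon}

A {\it ribbon presentation} $P$ is an oriented disk immersed in $\R^3$, with a base point on its boundary. It consists of disjoint embedded disks joined by disjoint bands, and the bands may pass transversely through the interiors of the disks. Multiply the disks by $[-2,2]^{n-1}$ and the bands by $[-1,1]^{n-1}$, round the corners, and take the boundary. Joining the result to the standard plane at the base point gives the {\it long ribbon $n$-knot} $K_P\subset\R^3\times\R^{n-1}$.

A {\it crossing} of $P$ is a ball $U\subset\R^3$ that meets $P$ in two pieces $T$ and $B$. The piece $T$ is a disk together with the end of the only band attached to it. The piece $B$ is a portion of a band that passes once through this disk. In suitable coordinates,
\begin{gather*}
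 U=[0,6]\times[-3,3]^2,\\
 T=[0,4]\times[-2,2]\times\{0\},\qquad B=\{3\}\times[-1,1]\times[-3,3],
\end{gather*}
and the disk is the part of $T$ where $x_1\geq1$. To {\it unclasp} the crossing is to retract the disk until it misses $B$.

Let $\psi$ be a long embedding with image $K_P$. The crossing determines the ball $\widehat U=U\times[-3,3]^{n-1}$, and
\[ \psi^{-1}(\widehat U)=\sfD\sqcup\sfA,\qquad \sfD\cong D^n,\quad \sfA\cong[0,1]\times S^{n-1}. \]
Here $\psi(\sfD)$ lies on the boundary of the thickening $\widehat T$ of $T$, and $\psi(\sfA)$ is the tube around $B$. Orient $\widehat T$ so that $\psi(\sfD)$ has the boundary orientation. Let $L$ be an arc on the tube parallel to the core of $B$, directed along the band towards the base point. It meets $\widehat T$ once. The {\it sign} of the crossing is the intersection number
\[ \epsilon=L\cdot\widehat T=\pm1. \]

The {\it wheel} $W_k$ has a based disk $D_0$, disks $D_1,\dots,D_k$, and bands $B_j$ joining $D_0$ to $D_j$. Its only singularities are $k$ positive crossings $c_1,\dots,c_k$. At $c_j$ the band $B_{j+1}$ passes through $D_j$, the indices $1,\dots,k$ being read cyclically.

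\subsection{Finite type invariants}

Given disjoint crossings $c_1,\dots,c_m$ of $P$, the corresponding {\it $m$-scheme} is the formal sum of isotopy classes
\[ [P;c_1,\dots,c_m]=\sum_{R\subset\{1,\dots,m\}}(-1)^{|R|}[K_{P^R}], \]
where $P^R$ is $P$ unclasped at the $c_j$ with $j\in R$. Let $\calJ_m$ be the real span of the $m$-schemes. An invariant is {\it of type $k$} if it vanishes on $\calJ_{k+1}$. Its {\it principal term} is then the functional it induces on $\calJ_k/\calJ_{k+1}$. We call the connected sum of an $i$-scheme and a $j$-scheme, with $i,j>0$ and $i+j=k$, {\it decomposable}.

\begin{Prop}[Habiro--Shima \cite{HS}, in the setting of {\cite[\S4.2]{W}}]\label{prop:HS}
The space $\calJ_k/\calJ_{k+1}$ is spanned by $[W_k;c_1,\dots,c_k]$ and the decomposable elements.
\end{Prop}

The {\it dual of the wheel} is the functional that is $1$ on $[W_k;c_1,\dots,c_k]$ and $0$ on the decomposable elements.

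\begin{Thm}[Watanabe]\label{thm:main}
Let $n\geq3$ be odd and $k\geq2$, or let $(n,k)=(2,3)$. Then $\hat z_k$ is of type $k$ on long ribbon $n$-knots. Its principal term is the dual of the wheel if $n+k$ is odd, and is zero if $n+k$ is even.
\end{Thm}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{A crossing is a second difference}

Let $\psi$ be a long embedding, and let $X_1,\dots,X_r\subset\R^n$ be disjoint compact $n$-dimensional submanifolds. For each $i$ let $\psi_i':X_i\to\R^{n+2}$ be a smooth map equal to $\psi$ near $\partial X_i$. For $S\subset\{1,\dots,r\}$, let $\psi_S$ be $\psi_i'$ on $X_i$ for $i\in S$, and $\psi$ elsewhere. If all the $\psi_S$ are embeddings, we call $\Psi=(\psi_S)$ an {\it $r$-cube} with {\it supports} $X_i$, and we put
\[ [\Psi]=\sum_S(-1)^{|S|}[\psi_S(\R^n)],\qquad \hat z_k(\Psi)=\sum_S(-1)^{|S|}\hat z_k(\psi_S). \]

\begin{Lem}\label{lem:cube}
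Every $m$-scheme $[P;c_1,\dots,c_m]$ equals $[\Psi]$ for a $2m$-cube $\Psi$ with supports $\sfA_1,\sfD_1,\dots,\sfA_m,\sfD_m$. The images of $\sfA_j$ and $\sfD_j$ lie in $\widehat U_j$ for every embedding of the cube.
\end{Lem}

\begin{proof}
Consider one crossing. Choose two flows $h_s$ and $g_t$, supported in the interior of $U$, that change only the coordinate $x_1$. The flow $h_s$ decreases $x_1$, fixes the points with $x_1\leq1$, and has $h_1(T)\subset\{x_1\leq2\}$. The flow $g_t$ increases $x_1$, and $g_1$ carries the segment $B\cap T$ into $\{x_1\geq5\}$. For $s,t\in[0,1]$ we then have
\begin{equation}\label{eq:disjoint}
 h_s(T)\cap g_t(B)=\emptyset\qquad\text{if $s=1$ or $t=1$.}
\end{equation}
Indeed $g_t(B)\subset\{x_1\geq3\}$ misses $h_1(T)$, and $g_1(B)$ misses $T\supset h_s(T)$.

Let the flows act trivially on $\R^{n-1}$. Define $\psi_{s,t}$ to be $h_s\psi$ on $\sfD$, $g_t\psi$ on $\sfA$, and $\psi$ elsewhere. By (\ref{eq:disjoint}) this is an embedding whenever $s=1$ or $t=1$. Hence $\psi_{1,0}$, $\psi_{1,1}$ and $\psi_{0,1}$ are isotopic inside $\widehat U$. The first of them is the unclasped knot, so
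\[ [\psi_{0,0}]-[\psi_{1,0}]-[\psi_{0,1}]+[\psi_{1,1}]=[K_P]-[\text{unclasped knot}]. \]
Now take the modifications $h_1\psi|_{\sfD}$ and $g_1\psi|_{\sfA}$ at each of the $m$ crossings. The balls $\widehat U_j$ are disjoint, so these modifications form a cube, and the identity above applies at each crossing independently.
\end{proof}

\subsubsection{The value on a cube}

Let $X$ be a support of a cube, with modified map $\psi'$. Choose a function $\beta\geq0$ on $X$ that vanishes exactly on $\partial X$, and there to first order. The {\it double} of $X$ is the closed manifold
\[ X^\circ=\{(x,\tau)\in X\times\R\mid \tau^2=\beta(x)\}. \]
It carries two smooth maps $p:X^\circ\to\R^n$ and $f:X^\circ\to\R^{n+2}$, given by
\[ p(x,\tau)=x,\qquad f(x,\tau)=\begin{cases}\psi(x)&\text{if }\tau\geq0,\\ \psi'(x)&\text{if }\tau\leq0.\end{cases} \]
Orient $X^\circ$ so that $p$ preserves orientation where $\tau>0$. It then reverses orientation where $\tau<0$.

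Since every $\psi_S$ is injective, $f(X^\circ)$ and $f(Y^\circ)$ are disjoint for distinct supports $X,Y$. So we have smooth closed forms
\[ \theta_{XY}=u(fy-fx)^*\omega_{n+1},\qquad \eta_{XY}=u(py-px)^*\omega_{n-1} \]
on $X^\circ\times Y^\circ$. For a chord diagram $\Gamma$ whose vertices are the supports, put
\[ M_\Gamma=\prod_{\text{chords }X\to Y}(Y^\circ\times X^\circ),\qquad
 J(\Gamma)=\int_{M_\Gamma}\ \bigwedge_{\text{chords }X\to Y}\theta_{XY}\wedge\eta_{YZ}, \]
where $Y\to Z$ is the $\eta$-edge leaving $Y$.

\begin{Lem}\label{lem:value}
Let $\Psi$ be an $r$-cube. If $r>2k$, then $\hat z_k(\Psi)=0$. If $r=2k$, then
\begin{equation}\label{eq:value}
 \hat z_k(\Psi)=\frac12\sum_\Gamma w_k(\Gamma)J(\Gamma),
\end{equation}
where $\Gamma$ runs over the chord diagrams with vertex set $\{X_1,\dots,X_{2k}\}$.
\end{Lem}

\begin{proof}
Fix a term of $\hat z_k$, and form the alternating sum over $S$ of its integrands. Suppose that none of $x_1,\dots,x_q$ lies in $X_i$. By (Loc), the integrands for $S$ and for $S\cup\{i\}$ are then equal, for every $S$ not containing $i$. So the alternating sum vanishes at every configuration that misses some support. If $r>2k$, every configuration does.

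If $r=2k$, only chord diagrams survive, and their vertices must be distributed bijectively among the supports. Fix such a bijection. The corresponding part of $\sum_S(-1)^{|S|}I(\Gamma)(\psi_S)$ is $J(\Gamma)$. Indeed, the signs of the coordinates $\tau$ cut $M_\Gamma$ into $2^{2k}$ pieces. On the piece where $\tau<0$ exactly for $i\in S$, the integrand is the pullback of the integrand (\ref{eq:I}) for $\psi_S$, and the projection to $\prod X_i$ has degree $(-1)^{|S|}$. Finally, each diagram on the vertex set $\{X_1,\dots,X_{2k}\}$ arises from $|\Aut\Gamma|$ bijections.
\end{proof}

As $M_\Gamma$ is closed, $J(\Gamma)$ depends only on the cohomology classes of the edge forms. In particular it vanishes if one of them is exact. We detect exact forms as follows.
\begin{description}
\item[(Sep)] If $f(X^\circ)$ and $f(Y^\circ)$ lie in disjoint balls or half-spaces of $\R^{n+2}$, then $\theta_{XY}$ is exact. If $X$ and $Y$ lie in disjoint balls or half-spaces of $\R^n$, then $\eta_{XY}$ is exact.
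\end{description}
In both cases the map to the sphere factors through a product of two contractible sets.

\subsubsection{Proof in three steps}

By Proposition~\ref{prop:HS}, the theorem amounts to the following claims.
\begin{description}
\item[Claim 1] {\it $\hat z_k$ vanishes on every $m$-scheme with $m>k$.}
\item[Claim 2] {\it $\hat z_k$ vanishes on every decomposable element.}
\item[Claim 3] {\it $\hat z_k([W_k;c_1,\dots,c_k])$ is $1$ if $n+k$ is odd, and $0$ if $n+k$ is even.}
\end{description}

\begin{proof}[Proof of Claim 1]
By Lemma~\ref{lem:cube} the scheme is a $2m$-cube, and $2m>2k$. Apply Lemma~\ref{lem:value}.
\end{proof}

\begin{proof}[Proof of Claim 2]
Represent the two summands by a $2i$-cube and a $2j$-cube. Translate them along $\R^n$ so that the first is nonstandard only in $\{x_1<0\}$ and the second only in $\{x_1>0\}$, both in the source and in the target. Together they form a $2k$-cube representing the connected sum. Every diagram in (\ref{eq:value}) is connected, so it has an edge joining the two sides. The form of that edge is exact by (Sep).
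\end{proof}

\begin{proof}[Proof of Claim 3]
We allow the crossings of the wheel to have arbitrary signs $\epsilon_1,\dots,\epsilon_k$, and we apply (\ref{eq:value}) to the cube of Lemma~\ref{lem:cube}.

\medskip\noindent{\it Only two diagrams contribute.}
The balls $\widehat U_j$ are disjoint. By (Sep), a chord with a non-exact form must therefore join some $\sfA_j$ to $\sfD_j$.

Let $\sfS_j\subset\R^n$ be the ball bounded by the outer boundary of $\sfA_j$. It parametrizes the part of the knot that starts at $c_j$, runs along $B_{j+1}$, and ends with $D_{j+1}$. The balls $\sfS_j$ are disjoint, and $\sfD_{j+1}\subset\sfS_j\setminus\sfA_j$. By (Sep), an $\eta$-edge with a non-exact form must join some $\sfA_j$ to $\sfD_{j+1}$.

This leaves $2k$ possible pairs for the $2k$ edges. No pair can be used twice, because the square of a volume form on a sphere is zero. So a contributing diagram is the $2k$-gon $\sfD_1\sfA_1\sfD_2\sfA_2\cdots\sfD_k\sfA_k$. Exactly one edge leaves each vertex, so the diagram is either
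\[ \Gamma^+:\quad \sfD_1\xrightarrow{\theta}\sfA_1\xrightarrow{\eta}\sfD_2\xrightarrow{\theta}\cdots\xrightarrow{\theta}\sfA_k\xrightarrow{\eta}\sfD_1 \]
or its reverse $\Gamma^-$. Both are isomorphic to $\Gamma_k$ and have weight $1$.

\medskip\noindent{\it Comparison of the two.}
Write $\theta_j=\theta_{\sfD_j\sfA_j}$ and $\eta_j=\eta_{\sfA_j\sfD_{j+1}}$. Let $M=\prod_j(\sfA_j^\circ\times\sfD_j^\circ)$, so that
\[ J(\Gamma^+)=\int_M\bigwedge_j\theta_j\wedge\eta_j. \]
Reversing an edge of either kind multiplies its form by $(-1)^n$, and the $2k$ signs cancel. Hence the integrand of $J(\Gamma^-)$ is $\bigwedge_j\theta_j\wedge\eta_{j-1}$. Permuting the $k$ forms $\eta_j$ cyclically gives the sign $(-1)^{(n-1)(k-1)}$. Exchanging $\sfA_j^\circ$ and $\sfD_j^\circ$ for all $j$ changes the orientation by $(-1)^{nk}$. Therefore
\begin{equation}\label{eq:parity}
 J(\Gamma^-)=(-1)^{(n-1)(k-1)+nk}J(\Gamma^+)=-(-1)^{n+k}J(\Gamma^+).
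\end{equation}

\medskip\noindent{\it The value of $J(\Gamma^+)$.}
Identify $\sfA_j$ with $[0,1]\times S^{n-1}$, preserving orientation, with the first coordinate increasing outwards. Then $\sfA_j^\circ=L_j^\circ\times S^{n-1}$, where the circle $L_j^\circ$ is the double of $[0,1]$. Let $\mu_j$ be the pullback of $\omega_{n-1}$ from the second factor.

Contract $\sfD_{j+1}$ to one of its points $d$. Each sphere $\{s\}\times S^{n-1}$ in $\sfA_j$ encloses $d$, so the map $a\mapsto u(d-a)$ has degree $(-1)^n$ on it. Thus $\eta_j$ is cohomologous to $(-1)^n\mu_j$, and the integral splits:
\begin{equation}\label{eq:split}
 J(\Gamma^+)=\prod_j(-1)^n\int_{\sfA_j^\circ\times\sfD_j^\circ}\theta_j\wedge\mu_j
 =\prod_j(-1)^n\int_{L_j^\circ\times\sfD_j^\circ}\theta_j.
\end{equation}
In the last step $S^{n-1}$ moves past $\sfD_j^\circ$ without a sign, since $n(n-1)$ is even.

The last integral is a Gauss linking integral. In the notation of \S\ref{ss:ribbon} and Lemma~\ref{lem:cube} for the crossing $c_j$, the loop $f(L_j^\circ)$ is $\ell=L-g_1L$. The sphere $f(\sfD_j^\circ)$ bounds the chain $\Sigma=\widehat T-h_1\widehat T$. By (\ref{eq:disjoint}), three of the four terms of $\ell\cdot\Sigma$ vanish, and so
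\[ \ell\cdot\Sigma=L\cdot\widehat T=\epsilon_j. \]
The map $(y,x)\mapsto y-x$ on $\ell\times\Sigma$ has $(-1)^{n+1}\ell\cdot\Sigma$ zeros, counted with signs. Since $\partial(\ell\times\Sigma)=-\ell\times\partial\Sigma$, Stokes' theorem gives
\begin{equation}\label{eq:link}
 \int_{L_j^\circ\times\sfD_j^\circ}\theta_j=(-1)^n\epsilon_j.
\end{equation}
So $J(\Gamma^+)=\epsilon_1\cdots\epsilon_k$ by (\ref{eq:split}). With (\ref{eq:value}) and (\ref{eq:parity}) we obtain
\begin{equation}\label{eq:wheel}
 \hat z_k([W_k;c_1,\dots,c_k])=\frac{1-(-1)^{n+k}}{2}\,\epsilon_1\cdots\epsilon_k.
\end{equation}
Setting all $\epsilon_j=1$ proves Claim 3, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{Rem}
In \cite{W} the wheel is normalized so that each Gauss integral (\ref{eq:link}) equals $+1$. For $n=2$ this is our convention. For odd $n$ it reverses all the $\epsilon_j$, which does not change (\ref{eq:wheel}).
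\end{Rem}

\begin{Rem}
Like \cite{W}, we have treated $\hat z_k$ as a function of the image of $\psi$. Lemma~\ref{lem:value} also justifies this. Let $\phi$ be a compactly supported diffeomorphism of $\R^n$. Precomposing with $2k+1$ disjointly supported copies of $\phi$ gives a cube, so $j\mapsto\hat z_k(\psi\circ\phi^j)$ is a polynomial. It is also periodic, because $\phi$ has finite order up to isotopy when $n\neq4$ (Smale, Cerf, Kervaire--Milnor). Hence it is constant.
\end{Rem}

\subsection{Relation with the Alexander polynomial}

Normalize the Alexander polynomial by $\Delta(1)=1$ and $\Delta'(1)=0$, and write $\log\Delta(e^h)=\sum_{j\geq2}\alpha_jh^j$. The invariant $\alpha_k$ is additive under connected sum and is of type $k$ \cite{HKS}.

\begin{Cor}
On long ribbon $n$-knots, the following hold modulo invariants of type $k-1$. For odd $n$, we have $\hat z_k\equiv-\alpha_k$ if $k$ is even, and $\hat z_k\equiv0$ if $k$ is odd. For $n=2$, we have $\hat z_3\equiv\pm\alpha_3$, the sign depending on which meridian is called $t$.
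\end{Cor}

\begin{proof}
Being additive, $\alpha_k$ vanishes on decomposable elements. Once one crossing of $W_k$ is unclasped, the bands can be retracted one after another, and the knot is trivial. So the value of $\alpha_k$ on the wheel is $\alpha_k(K_{W_k})$. The group of $K_{W_k}$ has meridian generators $y_0,\dots,y_k$ and relations $y_{j+1}=y_j^{e}y_0y_j^{-e}$, with the same $e=\pm1$ for all $j$. Fox calculus gives $\Delta=1-(1-t^e)^k$, whence $\alpha_k(K_{W_k})=-(-e)^k$. Now compare with Theorem~\ref{thm:main}.
\end{proof}

For even $k$, \cite[Corollary~4.11]{W} has the opposite sign. The difference comes from the polynomial $1+(t-1)^k$ used in \cite[Lemma~4.13]{W}, which equals $1-(1-t)^k$ only for odd $k$. It does not affect Theorem~\ref{thm:main}. The sign obtained here is in line with the factor $(-1)^n$ in Leturcq's formula \cite{L2}.

\begin{thebibliography}{HKS}

\bibitem[BN1]{BN1} D.~Bar-Natan, {\it Bracelets and the Goussarov filtration of the space of knots}, Geom. Topol. Monogr. {\bf 4} (2002), 1--12.

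\bibitem[BN2]{BN2} D.~Bar-Natan, {\it A partial reduction of BF theory to combinatorics}, lecture handout, Vienna, February 2014.

\bibitem[Bot]{Bot} R.~Bott, {\it Configuration spaces and imbedding invariants}, Turkish J. Math. {\bf 20} (1996), 1--17.

\bibitem[BT]{BT} R.~Bott and C.~Taubes, {\it On the self-linking of knots}, J. Math. Phys. {\bf 35} (1994), 5247--5287.

\bibitem[CR]{CR} A.~S.~Cattaneo and C.~A.~Rossi, {\it Wilson surfaces and higher dimensional knot invariants}, Comm. Math. Phys. {\bf 256} (2005), 513--537.

\bibitem[G]{G} M.~Goussarov, {\it Interdependent modifications of links and invariants of finite degree}, Topology {\bf 37} (1998), 595--602.

\bibitem[HKS]{HKS} K.~Habiro, T.~Kanenobu and A.~Shima, {\it Finite type invariants of ribbon $2$-knots}, Contemp. Math. {\bf 233} (1999), 187--196.

\bibitem[HS]{HS} K.~Habiro and A.~Shima, {\it Finite type invariants of ribbon $2$-knots, II}, Topology Appl. {\bf 111} (2001), 265--287.

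\bibitem[KT]{KT} G.~Kuperberg and D.~Thurston, {\it Perturbative $3$-manifold invariants by cut-and-paste topology}, arXiv:math/9912167.

\bibitem[L1]{L1} D.~Leturcq, {\it Generalized Bott--Cattaneo--Rossi invariants of high-dimensional long knots}, arXiv:1907.01712.

\bibitem[L2]{L2} D.~Leturcq, {\it Generalized Bott--Cattaneo--Rossi invariants in terms of Alexander polynomials}, arXiv:2003.01007.

\bibitem[R]{R} C.~A.~Rossi, {\it Invariants of higher-dimensional knots and topological quantum field theories}, Ph.D. thesis, Universit\"at Z\"urich, 2002.

\bibitem[SW]{SW} K.~Sakai and T.~Watanabe, {\it $1$-loop graphs and configuration space integral for embedding spaces}, arXiv:1002.4696.

\bibitem[V]{V} I.~Voli\'c, {\it Configuration space integrals and Taylor towers for spaces of knots}, arXiv:math/0401282.

\bibitem[W]{W} T.~Watanabe, {\it Configuration space integral for long $n$-knots, the Alexander polynomial and knot space cohomology}, arXiv:math/0609742; published as {\it Configuration space integral for long $n$-knots and the Alexander polynomial}, Algebr. Geom. Topol. {\bf 7} (2007), 47--92.

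\bibitem[Y]{Y} L.~Yoshioka, {\it Cocycles of the space of long embeddings and BCR graphs with more than one loop}, arXiv:2212.01573.

\end{thebibliography}

\end{document}
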